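\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\cP}{\mathcal{P}}

\title{Colouring Non-Even Digraphs Along Chains of Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is \emph{non-even} if its edges can be weighted with $0$ and $1$ so that all directed cycles have odd weight.
Garlet Millani, Steiner and Wiederrecht proved that the vertices of such a digraph can be $2$-coloured without a monochromatic directed cycle.
Their proof depends on the structure theorem for Pfaffian bipartite graphs.
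We derive the result directly from the definition, by one parity count and a short induction.
The same argument shows that every digraph of dichromatic number at least $3$ contains a subdivision of a bidirected odd cycle in which at most one vertex has been split.
\end{abstract}

\section{Introduction}

All digraphs below are finite and have neither loops nor parallel edges.
We write $(u,v)$ for the edge from $u$ to $v$.
The edges $(u,v)$ and $(v,u)$ may both be present, and then they form a directed cycle, called a \emph{digon}.
A directed path may consist of a single vertex.

A vertex-colouring is \emph{proper on} a digraph $D$ if no directed cycle of $D$ is monochromatic.
Following Neumann-Lara \cite{NL}, the least number of colours in such a colouring is the \emph{dichromatic number} $\dic(D)$.
We call $D$ \emph{non-even} if there is a weighting $w\colon E(D)\to\{0,1\}$ under which every directed cycle $C$ has odd total weight $w(C)$.
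This property passes to subdigraphs.

The basic digraphs without such a weighting are the \emph{odd bicycles}, which arise from undirected odd cycles by turning each edge into a digon.
By a theorem of Seymour and Thomassen \cite{ST}, excluding them as butterfly minors characterises the non-even digraphs.
Odd bicycles also need three colours, and the main theorem of \cite{GSW} states that two colours suffice once they are excluded.

\begin{theorem}[Garlet Millani, Steiner and Wiederrecht \cite{GSW}]\label{thm:main}
Every non-even digraph $D$ satisfies $\dic(D)\leq 2$.
\end{theorem}

The case in which all weights are $1$ is covered by earlier work on forbidden cycle lengths, see Chen, Ma and Zang \cite{CMZ}.
For the general case, the only proof we are aware of is the one in \cite{GSW}.
It uses tight cuts to pass to strongly $2$-connected digraphs, and then applies one of two reductions at a vertex of out-degree $2$.
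Its deepest ingredient is the existence of this vertex, which is deduced from the structure theorem of Robertson, Seymour and Thomas \cite{RST} (see also McCuaig \cite{McC}).
That ingredient alone implies Thomassen's theorem \cite{Tho} that strongly $3$-connected digraphs have directed cycles of even length.

In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} without appealing to any other result.
In particular, the proof needs no vertex of small degree, no connectivity assumption, no contractions and no matching theory.

Our approach comes from hypergraph colouring.
The closest predecessor is the following theorem, which was conjectured by Sterboul and strengthens a result of Fournier and Las Vergnas \cite{FLV}.

\begin{theorem}[D\'efossez \cite{Def}]\label{thm:sterboul}
If a hypergraph with all edges of size at least $2$ is not $2$-colourable, then it has a cycle of odd length at least $3$ in which non-consecutive edges are disjoint, and in which all pairs of consecutive edges, except possibly one pair, share exactly one vertex.
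\end{theorem}

Applying this to the directed cycles of a digraph does not give Theorem~\ref{thm:main}, because of the exceptional pair.
For instance, take the vertices $0,1,2,3$ and all edges $(i,i+1)$ and $(i,i+2)$ modulo $4$.
The directed cycles on $\{0,1,2\}$, $\{1,3\}$ and $\{2,3,0\}$ are arranged as in Theorem~\ref{thm:sterboul}.
Yet this digraph is non-even, as each directed cycle has exactly one edge $(i,j)$ with $j<i$.

What we borrow from D\'efossez is the idea of switching colours along a chain of alternately coloured hyperedges.
The additional idea is to restore the edges of the digraph one at a time, and to recolour only the head of an edge that has just been restored.
In this way, all monochromatic directed cycles pass through a common vertex at every stage, and this controls how the exceptional pair intersects.
In Section~\ref{sec:split} we record a strengthening of Theorem~\ref{thm:main} that comes out of the same argument.

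\section{$2$-Colourings Along Chains}\label{sec:proof}

From now on, all colourings use the colours $0$ and $1$.
The plan is to colour $D-x$ and then make room for the vertex $x$.
If $x$ lies on a monochromatic directed cycle, we recolour its successor on that cycle, which then takes over the role of $x$.
The cycles met in this process form the following structure, shown in Figure~\ref{fig:chain}.

\begin{definition}
A \emph{chain} in a digraph $D$ is a sequence $\cP=(P_0,\dots,P_k)$, $k\geq0$, of pairwise vertex-disjoint directed paths, where $P_i$ runs from $s_i$ to $x_i$, such that
\begin{itemize}
\item[i)] $P_k$ consists of the single vertex $x_k$, called the \emph{tip}, and
\item[ii)] for $0\leq i<k$, both $(x_i,x_{i+1})$ and $(x_{i+1},s_i)$ are edges of $D$.
\end{itemize}
The two edges in ii) close $P_i$ to a directed cycle $C_i$.
The \emph{edges of $\cP$} are the edges of $C_0,\dots,C_{k-1}$.
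A colouring of $V(D)$ \emph{fits} $\cP$ if, for every $i$, all vertices of $P_i$ have colour $i \bmod 2$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,thick,
  zero/.style={draw,circle,inner sep=2.2pt,fill=white},
  one/.style={draw,circle,inner sep=2.2pt,fill=black}]
\node[zero,label=below:{$x_0$}] (x0) at (0,0) {};
\node[one,label=below:{$x_1=s_1$}] (x1) at (3,0) {};
\node[zero,label=below:{$x_2$}] (x2) at (6,0) {};
\node[one,label=below:{$x_3$}] (x3) at (9,0) {};
\node[zero,label=above:{$s_0$}] (s0) at (2.3,1.2) {};
\node[zero] (p) at (0.7,1.2) {};
\node[zero,label=above:{$s_2$}] (s2) at (8.3,1.2) {};
\node[zero] (q) at (6.7,1.2) {};
\foreach \u/\v in {x0/x1,x1/x2,x2/x3,x1/s0,s0/p,p/x0,x3/s2,s2/q,q/x2}
  \draw[->] (\u) -- (\v);
\draw[->] (x2) to[bend right=60] (x1);
\node at (1.5,0.55) {$C_0$};
\node at (4.5,0.4) {$C_1$};
\node at (7.5,0.55) {$C_2$};
\end{tikzpicture}
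\caption{A chain with tip $x_3$ and a colouring that fits it.}
\label{fig:chain}
\end{figure}

We first show that the process cannot run back into its own chain.
This is the only step involving the weights, and the count is the familiar one showing that odd bicycles fail to be non-even (cf.\ \cite{ST}).

\begin{lemma}\label{lem:parity}
Let $(P_0,\dots,P_k)$ be a chain in a non-even digraph $D$, and let $c$ be a colouring that fits the chain and is proper on $D-x_k$.
Then every monochromatic directed cycle of $D$ is disjoint from $P_0,\dots,P_{k-1}$.
\end{lemma}

\begin{proof}
Suppose that a monochromatic directed cycle $C$ meets $P_j$ for some $j<k$, and take the largest such $j$.
As $c$ is proper on $D-x_k$, the cycle $C$ contains $x_k$.
So $P_j$ and $x_k$ have the same colour, and $k-j$ is even.
Let $Q$ be the directed path $C-x_k$.
Then $P_j\cup Q$ is a monochromatic subdigraph of $D-x_k$, and hence acyclic.

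Cut $P_j$ and $Q$ at a common vertex, writing $P_j=P'P''$ and $Q=Q'Q''$.
The directed walks $P'Q''$ and $Q'P''$ lie in an acyclic digraph, so they are paths.
They avoid $P_{j+1},\dots,P_k$ by the choice of $j$.
Therefore
\begin{align*}
Z_1&\colon\quad x_k\to P_{k-1}\to\dots\to P_{j+1}\to P'Q''\to x_k,\\
Z_2&\colon\quad x_k\to Q'P''\to x_{j+1}\to\dots\to x_{k-1}\to x_k
\end{align*}
are directed cycles.
Counted with multiplicity, their edges are exactly those of $C_j,\dots,C_{k-1}$ and $C$.
Thus, for a weighting $w$ that makes all directed cycles odd,
\[
w(Z_1)+w(Z_2)=w(C_j)+\dots+w(C_{k-1})+w(C).
\]
The left side is even.
The right side is a sum of $k-j+1$ odd numbers and so is odd, a contradiction.
\end{proof}

Next we remove all monochromatic directed cycles through the tip, without changing any colour on the chain.

\begin{lemma}\label{lem:extend}
Let $\cP=(P_0,\dots,P_k)$ be a chain in a non-even digraph $D$.
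If some colouring fits $\cP$ and is proper on $D-x_k$, then some colouring fits $\cP$ and is proper on $D$.
\end{lemma}

\begin{proof}
We argue for all pairs $(D,\cP)$ at once, by induction on the number of edges of $D$ that are not edges of $\cP$.

An edge of $\cP$ leaving $x_k$ must be $(x_k,s_{k-1})$, and its ends have different colours.
So if all edges leaving $x_k$ belong to $\cP$, then the given colouring is proper on $D$.
This includes the base case.

Otherwise, let $e=(x_k,y)$ be an edge not in $\cP$.
Induction applied to $(D-e,\cP)$ gives a colouring $c$ that fits $\cP$ and is proper on $D-e$.
In particular, $c$ is proper on both $D-x_k$ and $D-y$.
We are done unless some directed cycle $C$ of $D$ is monochromatic under $c$.
Such a cycle uses $e$, so $C-y$ is a directed path ending in $x_k$.
Moreover, $C$ is disjoint from $P_0,\dots,P_{k-1}$ by Lemma~\ref{lem:parity}.
Hence
\[
\cP'=(P_0,\dots,P_{k-1},\,C-y,\,y)
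\]
is a chain in $D$ with tip $y$, and its edges include $e$ and all edges of $\cP$.
Switch the colour of $y$.
The resulting colouring fits $\cP'$ and is still proper on $D-y$.
Induction applied to $(D,\cP')$ now gives a colouring that is proper on $D$ and fits $\cP'$, and therefore also fits $\cP$.
\end{proof}

The theorem follows by considering a chain with just one vertex.

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
We use induction on $|V(D)|$, the empty digraph being trivial.
Choose a vertex $x$, colour $D-x$ properly, and give $x$ the colour $0$.
This colouring fits the chain consisting of $x$ alone, so Lemma~\ref{lem:extend} provides a $2$-colouring that is proper on $D$.
\end{proof}

\section{Subdivisions of Odd Bicycles}\label{sec:split}

It is asked in \cite{GSW} whether dichromatic number at least $3$ forces a subdivision of an odd bicycle.
The proof above gives this up to a single vertex.
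To \emph{split} a vertex $v$ is to replace it by an edge $(v^-,v^+)$, where $v^-$ receives the incoming edges of $v$ and $v^+$ the outgoing ones.

\begin{theorem}\label{thm:split}
Every digraph $D$ with $\dic(D)\geq3$ contains a subdivision of an odd bicycle, or of a digraph obtained from an odd bicycle by splitting one vertex.
\end{theorem}

\begin{proof}
The class of digraphs without such a subdivision is closed under taking subdigraphs.
The proofs of Lemma~\ref{lem:extend} and Theorem~\ref{thm:main} use only this closure property and Lemma~\ref{lem:parity}.
It is therefore enough to prove Lemma~\ref{lem:parity} for this class.

Suppose it fails, and take $C$, $j$ and $Q$ as in the first paragraph of its proof, which does not use the weights.
Let $a$ be the first and $b$ the last vertex of $Q$ that lies on $P_j$.
Since $P_j\cup Q$ is acyclic, $P_j$ has a directed subpath $R$ from $a$ to $b$, possibly with $a=b$.
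Replacing the part of $Q$ from $a$ to $b$ by $R$ turns $C$ into a directed cycle $C'$.

The cyclic sequence $C_j,\dots,C_{k-1},C'$ has odd length $k-j+1\geq3$.
Its non-consecutive members are disjoint, and its consecutive members intersect exactly in $x_{j+1},\dots,x_k$ and $R$, respectively.
If $a=b$, the union of these cycles is a subdivision of an odd bicycle.
If $a\neq b$, it is a subdivision of an odd bicycle with one split vertex, where $v^-=a$ and $v^+=b$.
Both are excluded in the class.
\end{proof}

Undoing a subdivision or a split is a butterfly contraction, that is, it contracts an edge which is the only one leaving its tail or the only one entering its head.
So Theorem~\ref{thm:split} also shows that every digraph with $\dic(D)\geq3$ has an odd bicycle as a butterfly minor, without using the characterisation in \cite{ST}.

\section{Conclusive Remarks}

We have seen that Theorem~\ref{thm:main} does not require the structure theory of non-even digraphs.
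That theory does give the proof in \cite{GSW} one further consequence: the reductions used there find a colouring in polynomial time.
The proof of Lemma~\ref{lem:extend} is constructive too, and the resulting procedure never looks at the weights.
However, it makes two recursive calls, and we do not claim a polynomial bound on its running time.

\begin{question}
Can the edges $e$ in the proof of Lemma~\ref{lem:extend} be chosen so that only polynomially many colour switches occur?
\end{question}

Finally, the subdivision question from \cite{GSW} amounts to asking whether the one split vertex in Theorem~\ref{thm:split} can be avoided.
Our argument does not decide this.

\end{document}
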